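\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title{\textbf{Confluence of the Birkhoff connection matrix:\\
optimal approach regions, product formula and resurgence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
{\small
\begin{center}\textbf{R\'esum\'e}\end{center}
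Nous d\'eterminons de quelles mani\`eres $q$ peut tendre vers $1$ dans le
th\'eor\`eme de confluence de Sauloy. Pour les syst\`emes \`a p\^oles simples, la
condition n\'ecessaire et suffisante est $(|q|-1)/|q-1|^{3/2}\to\infty$. Nous
\'ecrivons la matrice de connexion comme un produit infini de fonctions
rationnelles et montrons que, pour une famille analytique, son d\'eveloppement en
puissances de $\log q$ est sommable au sens de Borel et r\'esurgent.

\bigskip\hrule
\begin{center}\textbf{Abstract}\end{center}
By a theorem of Sauloy, the connection matrix $P$ of a Fuchsian $q$-difference
system yields the monodromy of the limiting differential system when $q$ tends to
$1$ along a logarithmic spiral. We determine exactly how $q$ may tend to $1$.
Confluence holds for all systems with simple poles if and only if
$(|q|-1)/|q-1|^{3/2}\to\infty$. For poles of order $k\ge2$ the critical exponent
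is $1+1/k$. Nothing is assumed about resonances or Jordan structures. The proof
rests on an exact expression of $P$, valid in a horodisc, as an infinite product
of rational functions. For analytic families we also show that Sauloy's limit is
the first term of a series in $\log q$ which is Borel summable and resurgent, and
which may diverge.

\medskip\noindent
\textbf{Keywords:} $q$-difference equations -- Connection matrix -- Confluence --
Borel summation -- Resurgence. \textbf{AMS Classification:} 39A13 -- 34M35 -- 40G10.}
\bigskip\hrule

\setcounter{section}{-1}
\section{Introduction}

\subsection{History}

Birkhoff \cite{B} proposed the connection matrix $P$ of a $q$-difference system as
the substitute for monodromy. Sauloy \cite{S} turned this analogy into a limit
theorem. Suppose that $q\to1$ along a fixed logarithmic spiral, that the system
tends to a differential system which is non-resonant at $0$ and $\infty$, and that
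its Jordan reductions at these points converge. Then $P$ has a locally constant
limit, and the quotients $P(x)^{-1}P(x')$ tend to monodromy matrices.

Two expectations are recorded in \cite{S}. The first (remark in 3.1) is that $q$
need only be tangent to a spiral. The second (remark in 4.3) is that the
convergence is exponentially fast. We shall prove the first in its optimal form and
correct the second.

Confluence has since been extended to Galois groupoids \cite{S2}, to families
joining difference and $q$-difference equations \cite{DR}, and to isomonodromic
deformations \cite{D2}. Irregular equations are treated by Di Vizio and Zhang
\cite{DZ}, by Dreyfus \cite{D1} and, for systems of degree one, in
\cite{LMX,LTX}. These works establish limits. To our knowledge, the admissible
ways of approaching $1$ had not been determined, and the summability of the
expansion of $P$ was not known for general systems.

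\subsection{Families}

Put $q=e^h$ and $z=e^x$. Fix a set $\Sigma\subset\C^*$ of $r\ge1$ points, and let
$\Lambda=\{x: e^x\in\Sigma\}$. A \emph{family} consists of matrices
$A_h=I+hB_h$, with $B_h\in M_n(\C(z))$, such that $B_h$ tends to a rational matrix
$\tilde B$ uniformly on compact subsets of $\mathbf P^1\setminus\Sigma$ as $h\to0$.
For matrices of bounded degree whose poles tend to $\Sigma$, this is the mode of
convergence used in \cite{S}. We compare
\begin{equation}\label{qeq}
X(x+h)=A_h(e^x)X(x)
\end{equation}
with
\begin{equation}\label{deq}
X'(x)=\tilde B(e^x)X(x).
\end{equation}
We single out three classes of families.
\begin{itemize}
\item The family has \emph{order $k$}, for an integer $k\ge2$, if there is a $K$
such that $\|B_h(e^x)\|\le K\dist(x,\Lambda)^{-k}$ whenever
$K|h|^{1/k}\le\dist(x,\Lambda)\le1$.
\item It has \emph{simple poles} if the poles of every $B_h$ are simple and lie in
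$\Sigma$. It then has order $2$.
\item It is \emph{analytic} if $B_h(z)$ is holomorphic in $(z,h)$ near
$(\mathbf P^1\setminus\Sigma)\times\{0\}$.
\end{itemize}
For instance, Euler's scheme $A_h=I+(q-1)\tilde B$ is analytic, and it has order
$k$ if the poles of $\tilde B$ have order at most $k$.

The canonical solutions $X_h^{(0)}$ and $X_h^{(\infty)}$ are constructed in 1.1.
The connection matrix $P_h=(X_h^{(\infty)})^{-1}X_h^{(0)}$ is a meromorphic
$h$-periodic function of $x$. Like Birkhoff, we solve the constant system with
matrix $e^{hJ}$ by $z^J$. The theta quotients used in \cite{S} multiply $P_h$ on
each side by an explicit factor depending only on $A_h(0)$ or $A_h(\infty)$.
Under the hypotheses of \cite{S} these factors converge \cite[3.3]{S}.

\subsection{Confluence}

Let $\Re h>0$. The lines $x+h\R$ project to spirals joining $0$ to $\infty$. The
number
\[
s(x)=\min\{|t| : t\in\R,\ x+it\in\Lambda+h\R\}\le\pi
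\]
is the angular distance from $z$ to the singular spirals. If $s(x)$ and $s(x')$
are positive, consider the loop which leaves a far left half-plane along
$x'+h\R$, reaches a far right half-plane, and returns along $x+h\R$. Let
$\gamma_{x,x'}\in\pi_1(\C^*\setminus\Sigma)$ be its projection. This class changes
with $h$ when the spirals move, so we state Sauloy's conclusion as follows.

\begin{definition}
A family is \emph{confluent} along a sequence $h\to0$ if there are representations
$\rho_h$ of $\pi_1(\C^*\setminus\Sigma)$, converging to a monodromy representation
of \eqref{deq}, with the following property. For every $s_0>0$, uniformly for
$x,x'$ in a bounded set with $s(x),s(x')\ge s_0$, the matrix $P_h(x)$ is eventually
defined and invertible, and
\begin{equation}\label{conf}
P_h(x)^{-1}P_h(x')-\rho_h(\gamma_{x,x'})\longrightarrow0 .
\end{equation}
\end{definition}

\begin{theorem}\label{A}
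Let $q=e^h\to1$ along any sequence with $|q|>1$.
\begin{enumerate}
\item[(i)] All families with simple poles are confluent if and only if
$(|q|-1)/|q-1|^{3/2}\to\infty$.
\item[(ii)] All families of order $k$ are confluent if and only if
$(|q|-1)/|q-1|^{1+1/k}\to\infty$.
\item[(iii)] All families are confluent if and only if $|q-1|/(|q|-1)$ is bounded.
In that case, for $x$ as above, $P_h(x)$ differs by $o(1)$ from the connection
matrix of \eqref{deq} along $x+h\R$.
\end{enumerate}
When the relevant condition holds, the difference \eqref{conf} is at most
$\exp\bigl(-(2\pi s_0-o(1))\Re(1/h)\bigr)$.
\end{theorem}

The theorem of \cite{S}, and its first expectation, fall under the sufficiency in
(iii). Parts (i) and (ii) allow $q$ to be tangent to the unit circle. The exponent
$3/2$ comes from a competition. Between two singular points of different moduli,
a spiral makes a number of turns of order
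\[
\nu=|h|/\Re h .
\]
Each turn can amplify an error by a constant factor, while the errors themselves
have size $e^{-c\Re(1/h)}$.

\subsection{An exact formula}

Call $\theta\in\R$ \emph{regular} if the lines $a+ie^{i\theta}\R$, $a\in\Lambda$,
are distinct. This excludes a countable set containing $\pi\Z$. Number the points
$a_j$ of $\Lambda$, $j\in\Z$, in the order in which these lines meet the imaginary
axis, so that $a_{j+r}=a_j+2\pi i$. Let $S_j$ be the strip between the lines of
$a_j$ and $a_{j+1}$, and $\tilde C_j$ the connection matrix of \eqref{deq} along
$S_j$. Then $\tilde M_j=\tilde C_j^{-1}\tilde C_{j-1}$ is the monodromy around
$a_j$. Put
\[
w=e^{2\pi ix/h},\qquad w_j=e^{2\pi ia_j/h},\qquad
D_\theta=\{h:\Re(e^{i\theta}/h)>\kappa\},
\]
where $\kappa$ is large enough for the family and the direction considered.

\begin{theorem}\label{Bth}
Consider any family, and let $\theta\in\,]0,\pi[$ be regular. For $h\in D_\theta$
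there are matrices $C_j(h)$ tending to $\tilde C_j$, and rational matrices $R_j(w)$
with $R_j(0)=I$ and $R_j(\infty)=M_j:=C_j^{-1}C_{j-1}$, such that
\[
P_h(x)=\lim_{m\to\infty}C_m\,R_m(w)R_{m-1}(w)\cdots R_{-m}(w)
\qquad(h\in D_0\cap D_\theta).
\]
If the family has simple poles, then
\begin{equation}\label{simple}
R_j(w)=\frac{w_jI-wM_j}{w_j-w}.
\end{equation}
\end{theorem}

One value $\theta\in\,]0,\pi/2[$ covers the upper half of a horodisc
$\Re(1/h)>\kappa'$. The lower half follows by complex conjugation.

\subsection{The complete expansion}

The Borel transform of $\sum c_mh^m$ is $\sum_{m\ge1}c_m\xi^{m-1}/(m-1)!$. Define
the finite sets
\[
\Omega_L=\Bigl\{\omega_1+\dots+\omega_m :\ m\ge0,\
\omega_l\in2\pi i(\Lambda-\Lambda),\ \textstyle\sum|\omega_l|\le L\Bigr\}.
\]

\begin{theorem}\label{Cth}
Consider any analytic family.
\begin{enumerate}
\item[(i)] On $D_\theta$, the matrix $C_j$ is the Borel sum in direction $\theta$
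of a series $\hat C_j$.
\item[(ii)] Let $h\to0$ along a ray $\arg h=\varphi$ with $|\varphi|<\pi/2$, and
let $s(x)>0$. Then $P_h(x)$ has a Gevrey-$1$ asymptotic expansion $\hat P$, locally
constant in $x$. This series is Borel summable in every regular direction $\theta$
with $|\theta-\varphi|<\pi/2$.
\item[(iii)] The series $\hat C_j$ and $\hat P$ are resurgent. Precisely, for every
$L$, their Borel transforms continue analytically along every path of length less
than $L$ which starts at $0$ and then avoids $\Omega_L$.
\end{enumerate}
\end{theorem}

Thus, for Euler's scheme of a Fuchsian system, the series $\hat C_j$ determine
$P_h$ exactly at a fixed $h$, by Borel summation and \eqref{simple}. In 4.3 we give
a Fuchsian example where $\hat P$ diverges and has a nonzero term in $h$. The
matrix $P_h$ therefore becomes locally constant exponentially fast, but it need not
reach its limit exponentially fast.

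\subsection{Method and sources}

We solve \eqref{qeq} in strips transverse to $h$ and compare neighbouring strips.
This idea is taken from Krichever \cite{K}, who introduced such solutions and their
local connection matrices for additive difference equations, and related them to
monodromy. For $q$-difference equations the prototype is Faddeev's quantum
dilogarithm, whose Borel summability is proved in \cite{GK}. Garoufalidis and
Wheeler \cite{GW} study the corresponding modular structure for hypergeometric and
other explicit equations. Gevrey expansions in a small step size are due to
Fruchard and Sch\"afke \cite{FS}. Our proof of resurgence uses \'Ecalle's majors,
as presented in \cite{CNP}. It follows the principle, put forward in \cite{KS},
that analytic wall-crossing should imply resurgence. The exchange of rational
factors that we use is familiar from discrete isomonodromy \cite{Bo}.

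Section 1 constructs the solutions. Section 2 proves Theorem \ref{Bth} and the
sufficiency in Theorem \ref{A}. Section 3 proves Theorem \ref{Cth}. The examples of
Section 4 give the necessity in Theorem \ref{A} and the divergence. We do not treat
irregular singularities at $0$ or $\infty$.

\subsection{General notation}

A tilde marks the value of an object at $h=0$. The letters $K$ and $c$ denote
positive constants independent of $h$. We put $w_a=e^{2\pi ia/h}$ and
$q_*=e^{-4\pi^2/h}$, so that $x\mapsto x+2\pi i$ becomes $w\mapsto q_*w$. An
$h$-periodic function of $x$ is regarded as a function of $w$.

A strip of regular direction $\theta$ has a \emph{$0$-end}, where $z\to0$, and an
\emph{$\infty$-end}. For $h\in D_\theta$, the $0$-end corresponds to $w=0$ if
$\sin\theta>0$, and to $w=\infty$ otherwise. Replacing $A_h(z)$ by
$\overline{A_{\bar h}(\bar z)}$ exchanges the two cases. A \emph{closed subsector}
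of $D_\theta$ is defined by $|\arg h-\theta|\le\pi/2-c$.

\section{Solutions in strips}

\subsection{Local solutions}

\begin{lemma}\label{local}
There are matrices $T_h\in GL_n(\C[z,z^{-1}])$, $J_h$ and $F_{m,h}$ $(m\ge1)$, each
defined for small $h$ and convergent as $h\to0$, such that
\[
X_h^{(0)}=T_h(z)\Bigl(I+\sum_{m\ge1}F_{m,h}z^m\Bigr)e^{xJ_h}
\]
solves \eqref{qeq} for $|\Re(1/h)|>\kappa$. The series converges on a fixed disc,
uniformly in these $h$. For an analytic family, $T_h$, $J_h$ and each $F_{m,h}$ are
holomorphic near $h=0$.
\end{lemma}

\begin{proof}
We first run the shearing algorithm of \cite[1.2.3]{S} in the family. Let $\lambda$
be an eigenvalue of $\tilde B(0)$. Riesz projectors give a convergent change of
basis which splits $B_h(0)$ into two blocks, the first carrying the eigenvalues
near $\lambda$. The gauge transformation $\operatorname{diag}(zI,I)$ replaces
\[
\begin{pmatrix}I+hB_{11}&hB_{12}\\ hB_{21}&I+hB_{22}\end{pmatrix}
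\quad\text{by}\quad
\begin{pmatrix}q^{-1}(I+hB_{11})&hq^{-1}z^{-1}B_{12}\\ hzB_{21}&I+hB_{22}\end{pmatrix}.
\]
Since $B_{12}(0)=0$, the result is again $I+hB'_h$ with $B'_h$ uniformly convergent
near $z=0$, and $\lambda$ has become $\lambda-1$. After finitely many steps, whose
product is $T_h$, no two limiting eigenvalues differ by a nonzero integer.

Write the new matrix as $I+h\sum b_mz^m$ and put $J_h=h^{-1}\log(I+hb_0)$. The
equations to be solved are
\[
\frac{q^m-1}{h}F_m(I+hb_0)+[F_m,b_0]=\sum_{l=1}^m b_lF_{m-l},\qquad F_0=I.
\]
For each fixed $m$, the operator on the left has an invertible limit. Moreover
$|mh-2\pi il|\ge2\pi|h|\,|\Re(1/h)|$ for every integer $l\ne0$, so
\[
|q^m-1|/|h|\ge c\min\bigl(m,|\Re(1/h)|\bigr).
\]
For $\kappa$ large the inverse operators are therefore bounded, uniformly in $m$
and $h$. Since $\|b_l\|\le K^{l+1}$, majorant series give $\|F_m\|\le K^m$ with a
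larger $K$.
\end{proof}

Hence $X_h^{(0)}$ is invertible and tends locally uniformly to a solution
$\tilde X^{(0)}$ of \eqref{deq} near a closed left half-plane $U_0$ disjoint from
$\Lambda$. Changing $(x,h)$ into $(-x,-h)$ gives $X_h^{(\infty)}$ and a right
half-plane $U_\infty$. In the non-resonant case we take $T_h=I$; otherwise we fix
one choice. We define $N_0$ and $N_\infty$ by
\[
X_h^{(0)}(x+2\pi i)=X_h^{(0)}(x)N_0,\qquad
X_h^{(\infty)}(x+2\pi i)=X_h^{(\infty)}(x)N_\infty .
\]
Thus $N_0=e^{2\pi iJ_h}$. Both matrices make sense for all small $h$, and converge.

\subsection{An approximate solution}

Fix a regular $\theta$ and one of its strips $S$. Choose $\mu$ such that
$\|T_h^{\pm1}\|\,\|e^{\pm xJ_h}\|=O(|z|^{-\mu})$ at the $0$-end of every strip
parallel to $S$. Fix $\ell>2\mu$, and let $Z_h^{(0)}$ be obtained from $X_h^{(0)}$
by truncating the series at degree $\ell$. It is defined for all small $h$. With
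\[
\mathcal D_hZ=B_hZ-\frac{Z(x+h)-Z(x)}h
\]
we have $\mathcal D_hZ_h^{(0)}=O(|z|^{\ell-\mu})$, uniformly in $h$. Consequently, at
the $0$-end of every parallel strip,
\begin{equation}\label{ends}
Z_h^{(0)}(x+h)^{-1}A_hZ_h^{(0)}(x)\to I,\qquad (Z_h^{(0)})^{-1}X_h^{(0)}\to I,
\end{equation}
the second relation holding whenever $X_h^{(0)}$ exists. Define $Z_h^{(\infty)}$ in
the same way.

Let $\tilde Y_S$ be the continuation of $\tilde X^{(0)}$ along $S$. At the
$\infty$-end it equals $\tilde X^{(\infty)}\tilde C_S$. Let $\chi$ be an entire
function such that $1-\chi$ decays faster than any exponential at the $0$-end, and
$\chi$ does so at the $\infty$-end. A suitably rotated error function has this
property. Set
\[
Z_h=\tilde Y_S+\chi\,(Z_h^{(0)}-\tilde Z^{(0)})
+(1-\chi)(Z_h^{(\infty)}-\tilde Z^{(\infty)})\tilde C_S .
\]
Then $Z_h\to\tilde Y_S$ locally uniformly. At the $0$-end we have
$Z_h-Z_h^{(0)}=O(|z|^{\ell-\mu})$ uniformly in $h$, and there is a similar estimate
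for $Z_h-Z_h^{(\infty)}\tilde C_S$ at the other end. So $Z_h$ is invertible on any
closed substrip of $S$ for small $h$. By Cauchy's inequalities,
\[
E_h=Z_h(x+h)^{-1}\mathcal D_hZ_h
\]
decays exponentially at both ends of the substrip, uniformly in $h$. It tends to
$0$ locally uniformly as $h\to0$. For an analytic family it is holomorphic in $h$
on a full disc around $0$. The substitution $Y=Z_hW$ turns \eqref{qeq} into
\begin{equation}\label{Weq}
W(x+h)-W(x)=hE_h(x)W(x).
\end{equation}

\subsection{The exact solution}

\begin{proposition}\label{strip}
There is a substrip $S^\circ$ around the midline of $S$ such that, for
$h\in D_\theta$, equation \eqref{qeq} has a unique solution $Y_S$ with the following
properties.
\begin{enumerate}
\item[(i)] It is meromorphic on $\C$, and holomorphic and invertible on $S^\circ$.
\item[(ii)] At the $0$-end, $(Z_h^{(0)})^{-1}Y_S\to I$. At the $\infty$-end,
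$(Z_h^{(\infty)})^{-1}Y_S$ has an invertible limit $C_S$.
\end{enumerate}
As $h\to0$, we have $Y_S\to\tilde Y_S$ locally uniformly on $S^\circ$, and
$C_S\to\tilde C_S$. For an analytic family, $Y_S$ and $C_S$ are holomorphic in $h$.
\end{proposition}

\begin{proof}
Write $x=x_S+e^{i\theta}u$, with $x_S$ on the midline, and $\eta=e^{-i\theta}h$. Fix
$b$ smaller than the half-width of $S$. Let $\cH_b$ be the Hardy space of functions
holomorphic on $|\Re u|<b$ whose $L^2$ norms on vertical lines are bounded. By the
Paley--Wiener theorem, its elements are the functions
\[
f(u)=\int_\R e^{pu}f^\sharp(p)\,dp,\qquad
\|f\|^2\asymp\int_\R|f^\sharp(p)|^2e^{2b|p|}\,dp<\infty .
\]
On a smaller strip, such a function is bounded by $K\|f\|$ and tends to $0$ at both
ends.

Let $\mathcal K_\eta$ be multiplication of $f^\sharp$ by
\[
k_\eta(p)=\frac{\eta}{e^{\eta p}-1}-\frac1p .
\]
For real $p$ and integers $l\ne0$ we have
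$|\eta p-2\pi il|\ge2\pi|\eta|\Re(1/\eta)$. Hence
$|k_\eta(p)|\le K(|\eta|+1/\Re(1/\eta))$, and $\mathcal K_\eta$ is bounded uniformly
on the whole disc $D_\theta$.

Put $v(u)=1/(2b-u)$, and let $\mathcal I$ denote integration along vertical lines
from the $0$-end. For $g\in\cH_b$, the Cauchy--Schwarz inequality shows that
$\mathcal I(vg)$ is a primitive of $vg$ bounded by $K\|g\|$. Set
\begin{equation}\label{fix}
W=I+(\mathcal I+\mathcal K_\eta)(vg)\qquad\text{and impose}\qquad
g=e^{i\theta}v^{-1}E_hW .
\end{equation}
The function $v^{-1}E_h$ tends to $0$ both in $\cH_b$ and uniformly. So
\eqref{fix} is a contracting affine equation for $g\in\cH_b$. Its solution tends to
$0$ with $h$, and is holomorphic in $h$ for an analytic family.

Integration from $u$ to $u+\eta$ multiplies $f^\sharp$ by $(e^{\eta p}-1)/p$, and
\[
(e^{\eta p}-1)\bigl(p^{-1}+k_\eta(p)\bigr)=\eta .
\]
Thus $W(u+\eta)-W(u)=\eta vg$, which is \eqref{Weq}. On
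$S^\circ=\{|\Re u|\le b/2\}$, the matrix $W$ is uniformly close to $I$. It tends to
$I$ at the $0$-end, and to $W_\infty=I+\int vg\,du$ at the $\infty$-end. Take
$Y_S=Z_hW$ and $C_S=\tilde C_SW_\infty$. Since $\Re\eta>0$, equation \eqref{qeq}
extends $Y_S$ meromorphically to $\C$.

The quotient of two such solutions is holomorphic and bounded in $w\in\C^*$. It is
therefore constant, and equal to $I$.
\end{proof}

We write $Y_j$ and $C_j$ when $S=S_j$. It suffices to treat $r$ consecutive strips,
because uniqueness gives
\begin{equation}\label{per}
Y_{j+r}(x+2\pi i)=Y_j(x)N_0,\qquad C_{j+r}=N_\infty^{-1}C_jN_0 .
\end{equation}
By \eqref{ends}, the limits in (ii) hold in every strip parallel to $S$.

\subsection{Transition matrices}

Let $R_j=Y_j^{-1}Y_{j-1}$. This is a meromorphic function of $w\in\C^*$. It tends to
$I$ at the $0$-end and to $M_j=C_j^{-1}C_{j-1}$ at the $\infty$-end, so it is
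rational. By \eqref{per},
\begin{equation}\label{perR}
R_{j+r}(q_*w)=N_0^{-1}R_j(w)N_0,\qquad M_{j+r}=N_0^{-1}M_jN_0 .
\end{equation}
For any two fundamental solutions $Y$ and $Y^*$ we have
\begin{equation}\label{euler}
Y^*(x)^{-1}Y(x)=Y^*(x+mh)^{-1}A_h(q^{m-1}z)\cdots A_h(z)\,Y(x).
\end{equation}
If each $\|hB_h(q^lz)\|$ is at most $1/2$, the middle product and its inverse have
norm at most $\exp(2\sum_l\|hB_h(q^lz)\|)$. In particular they are bounded when
$[x,x+mh]$ stays in a compact subset of $\C\setminus\Lambda$.

\begin{lemma}\label{trans}
Fix $j$, and let $h\to0$ in a closed subsector of $D_\theta$.
\begin{enumerate}
\item[(i)] For each $d>0$, the matrices $R_j^{\pm1}$ are holomorphic and uniformly
bounded on the two discs $\bigl|\log|w/w_j|\bigr|\ge2\pi d/|h|$ of $\mathbf P^1$.
\item[(ii)] Let $\sin\theta>0$. There is $\beta=o(1/|h|)$ such that
\[
\|R_j-I\|\le e^\beta|w/w_j|,\qquad \|M_j^{-1}R_j-I\|\le e^\beta|w_j/w|,
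\]
each inequality holding where its right side is at most $1$. For a family of order
$k$, one can take $\beta=O(|h|^{1/k-1})$.
\item[(iii)] If $\sin\theta>0$ and the family has simple poles, then
\eqref{simple} holds, for all $h\in D_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By conjugation we may assume $\sin\theta>0$, so that translation by $h$ leads from
$S_{j-1}$ towards $S_j$. Apply \eqref{euler} between the two midlines. The only
point of $\Lambda$ between them is $a_j$, and
\[
\bigl|\log|w/w_j|\bigr|=2\pi\dist(a_j,x+h\R)/|h| .
\]
Hence $R_j^{\pm1}$ is holomorphic on the two discs and bounded on their boundaries.
The maximum principle gives (i). Schwarz's lemma then gives (ii) with
$\beta=2\pi d/|h|+O_d(1)$, where $d>0$ is arbitrary.

For a family of order $k$, take $d=K_1|h|^{1/k}$ with $K_1$ large. On lines at
distance at least $d$ from $a_j$ we then have $\|hB_h\|\le1/2$ between the midlines.
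On the two lines at distance $d$,
\[
\sum_l\|hB_h(q^lz)\|=O(1+d^{1-k})=O(|h|^{1/k-1}).
\]
As $d/|h|$ has the same order, Schwarz's lemma gives the stated $\beta$.

In case (iii), formula \eqref{euler} shows that $R_j$ has at most one pole, which is
simple and lies at $w_j$. Its values at $0$ and $\infty$ then determine it.
\end{proof}

\section{Connection matrix and monodromy}

In this section $\theta$ is regular, $\sin\theta>0$ and $h\in D_0\cap D_\theta$.

\subsection{The product formula}

\begin{proof}[Proof of Theorem \ref{Bth}]
Put $G_j=Y_j^{-1}X_h^{(0)}$ and $H_j=(X_h^{(\infty)})^{-1}Y_jC_j^{-1}$. By
\eqref{ends}, $G_j$ is holomorphic at $w=0$ and $H_j$ at $w=\infty$, both with value
$I$. Telescoping gives
\[
P_h=H_m\,C_mR_m\cdots R_{-m}\,G_{-m-1},
\]
while \eqref{per} gives
\[
G_{j-r}(w)=N_0G_j(q_*w)N_0^{-1},\qquad H_{j+r}(w)=N_\infty^{-1}H_j(w/q_*)N_\infty .
\]
Now $|q_*|\le e^{-4\pi^2\kappa}$. For $\kappa$ large we thus have
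$|q_*|\,\|N\|\,\|N^{-1}\|<1$ for $N=N_0$ and $N=N_\infty$. So $G_{-m-1}$ and $H_m$
tend to $I$ as $m\to\infty$, locally uniformly in $w$. The other assertions were
proved in Section 1.
\end{proof}

\subsection{The locally constant part}

Let $x$ stay in a bounded set, with $s(x)>0$. Define real numbers $t_j$ by
$x+it_j\in a_j+h\R$, that is,
\begin{equation}\label{tj}
t_j=\Im(a_j-x)-\frac{\Im h}{\Re h}\Re(a_j-x).
\end{equation}
Then $s(x)=\min|t_j|$, and
\[
t_{j+r}=t_j+2\pi,\qquad t_j=2\pi j/r+O(\nu),\qquad |w/w_j|=e^{2\pi t_j\Re(1/h)} .
\]
Let $e_j=1$ if $t_j>0$, and $e_j=0$ otherwise. Replacing each $R_j$ by $M_j^{e_j}$
in the product formula gives
\[
\Pi_h(x)=C_mM_m^{e_m}\cdots M_{-m}^{e_{-m}} .
\]
This does not depend on $m$ once $m\ge K\nu$, and it is locally constant in $x$.

For $j=mr+l$ with $1\le l\le r$, put
\[
\Gamma_j=N_0^mM_{j-1}^{e_{j-1}}M_{j-2}^{e_{j-2}}\cdots,\qquad
\varepsilon_j=M_l^{-e_j}R_l(q_*^{-m}w)-I .
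\]
By \eqref{perR}, Theorem \ref{Bth} becomes
\begin{equation}\label{rel}
P_h=\Pi_h\prod_{j}\bigl(I+\Gamma_j^{-1}\varepsilon_j\Gamma_j\bigr),
\end{equation}
with $j$ decreasing from left to right. Moreover,
\begin{equation}\label{step}
\Gamma_{j+1}\Gamma_j^{-1}=M_l^{e_j}\quad(l<r),\qquad
\Gamma_{j+1}\Gamma_j^{-1}=N_0M_r^{e_j}\quad(l=r).
\end{equation}

\begin{proposition}\label{est}
Let $h$ lie in a closed subsector of $D_\theta$, with $\Re(1/h)$ large. Let $\beta$
be as in Lemma \ref{trans} for $1\le j\le r$. Then $\|\Pi_h^{\pm1}\|\le e^{K\nu}$,
and
\[
\|\Pi_h(x)^{-1}P_h(x)-I\|\le\exp\bigl(K\nu+\beta-2\pi s(x)\Re(1/h)\bigr)
\]
whenever the right side is at most $1$.
\end{proposition}

\begin{proof}
For $j\le-K\nu$ we have $\Gamma_j=N_0^m$. The quotients \eqref{step} and their
inverses are bounded. Hence $\|\Gamma_j^{\pm1}\|\le e^{K(\nu+|j|)}$. With
\eqref{per}, this also bounds $\Pi_h^{\pm1}$. Lemma \ref{trans} gives
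$\|\varepsilon_j\|\le e^{\beta-2\pi|t_j|\Re(1/h)}$, and $|j|\le K(\nu+|t_j|)$.
Therefore
\[
\sum_j\|\Gamma_j^{-1}\varepsilon_j\Gamma_j\|\le
e^{K\nu+\beta}\sum_je^{-(2\pi\Re(1/h)-K)|t_j|}.
\]
The $t_j$ form $r$ arithmetic progressions of step $2\pi$, and $s(x)\le\pi$. So the
last sum is $O(e^{-2\pi s(x)\Re(1/h)})$. Since $\nu\ge1$, the result follows from
\eqref{rel}.
\end{proof}

\subsection{Computation of the monodromy}

\begin{proof}[Proof of the sufficiency in Theorem \ref{A}]
After splitting the sequence and conjugating, we may assume $\Im h\ge0$. Fix a
regular $\theta\in\,]0,\pi/2[$. The sequence eventually lies in a closed subsector
of $D_\theta$.

Let $\gamma_j$ be the loop which leaves through $S_{j-1}$ and returns through
$S_j$. The group $\pi_1(\C^*\setminus\Sigma)$ is free on the loop around $0$ and on
$\gamma_1,\dots,\gamma_r$. Define $\rho_h$ by sending these to
$N_0,M_1,\dots,M_r$. It tends to the monodromy of \eqref{deq} in the basis
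$\tilde X^{(0)}$. By \eqref{perR}, $\rho_h(\gamma_j)=M_j$ for all $j$.

The line $x+h\R$ crosses the lines $a_j+ie^{i\theta}\R$ in increasing order of $j$.
It passes on the $\infty$-side of $a_j$ exactly when $e_j=1$. Thus the word
defining $\Pi_h(x)$, evaluated on the $\tilde C_j$, is the connection matrix of
\eqref{deq} along this line. For the same reason,
\[
\Pi_h(x)^{-1}\Pi_h(x')=\rho_h(\gamma_{x,x'}).
\]
By Proposition \ref{est}, confluence holds with the announced error provided
\begin{equation}\label{cond}
\nu+\beta=o(\Re(1/h)),\qquad\text{where }\ \Re(1/h)=\frac1{\nu|h|}.
\end{equation}
The condition in (ii) says that $\nu|h|^{1/k}\to0$. This gives
$|h|^{1/k-1}=o(\Re(1/h))$. Since $k\ge2$, it also gives $\nu^2|h|\to0$. So
\eqref{cond} holds. Case (i) is contained in the case $k=2$.

In (iii), $\nu$ is bounded and $\beta=o(1/|h|)$, so \eqref{cond} holds again. Only
finitely many words then occur in $\Pi_h(x)$. As $C_j\to\tilde C_j$, this proves
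the last assertion of (iii).
\end{proof}

\section{Expansion in powers of $\log q$}

In this section the family is analytic.

\subsection{Borel summability}

We use Nevanlinna's theorem in the form given by Sokal \cite{So}. Let $f$ be
holomorphic on $D_\theta$, and suppose that
\begin{equation}\label{gev}
\Bigl|f(h)-\sum_{l<m}c_lh^l\Bigr|\le K^{m+1}m!\,|h|^m
\qquad(h\in D_\theta,\ m\ge0).
\end{equation}
Then the Borel transform $f^\flat$ of $\sum c_lh^l$ converges near $0$ and extends
to a half-strip around $e^{i\theta}\R_+$ with exponential growth. Moreover
$f(h)=c_0+\int_0^{e^{i\theta}\infty}e^{-\xi/h}f^\flat(\xi)\,d\xi$ on $D_\theta$.

\begin{proof}[Proof of Theorem \ref{Cth} (i) and (ii)]
Let $\theta$ be regular, and let $f$ be a polynomial in the entries of finitely many
$C_j^{\pm1}$. We prove \eqref{gev}.

In \eqref{fix}, replace $k_\eta$ by its restriction to $|p|\le N$, where $N\ge N_1$
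is a large integer. The resulting operator $\mathcal K^N_\eta$ is holomorphic and
uniformly bounded on the \emph{full} disc $|h|\le1/N$. So are the solution
$g_N\in\cH_b$ and the corresponding approximation $f_N$ of $f$.

The operators $\mathcal K_\eta-\mathcal K_\eta^N$ and
$\mathcal K_\eta^N-\mathcal K_\eta^{N-1}$ have norm $O(e^{-bN/2})$ from $\cH_b$ to
$\cH_{b/2}$. Equation \eqref{fix} and its truncations are also contracting in
$\cH_{b/2}$. Subtracting them, we get
\[
|f_N-f_{N-1}|\le Ke^{-bN/2}\quad(|h|\le1/N),\qquad
|f-f_N|\le Ke^{-bN/2}\quad(h\in D_\theta,\ |h|\le1/N).
\]
Put $f_{N_1-1}=0$. The $l$-th Taylor coefficient of $f_N-f_{N-1}$ is at most
$Ke^{-bN/2}N^l$. Let $c_l$ be the sum of these coefficients over $N$.

Given $h$ and $m$, let $N_h=\lfloor1/(2|h|)\rfloor$. For $N\le N_h$, the terms of
degree at least $m$ in $f_N-f_{N-1}$ have sum at most $2Ke^{-bN/2}(N|h|)^m$. For
$N>N_h$, the terms of degree less than $m$ have sum at most
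$Kme^{-bN/2}(2N|h|)^m$. The left side of \eqref{gev} is thus at most
\[
Ke^{-bN_h/2}+K(m+2)(2|h|)^m\sum_NN^me^{-bN/2},
\]
which gives \eqref{gev}. This proves (i).

On the ray of (ii), $\Pi_h(x)$ is a fixed word in the $C_j^{\pm1}$. By Proposition
\ref{est}, $P_h(x)-\Pi_h(x)$ is exponentially small. So $P_h(x)$ has the same
expansion as $\Pi_h(x)$, which is Borel summable in direction $\theta$. Directions
with $\sin\theta<0$ are treated by conjugation.
\end{proof}

\subsection{Change of direction}

For regular $\theta$, let $\cA_\theta$ be the algebra generated by the entries of the
following matrices, for all $j$: the $C_j^{\pm1}$, the Taylor coefficients of
$R_j^{\pm1}$ in $w/w_j$ at $w=0$, and those in $w_j/w$ at $w=\infty$. By
\eqref{euler} and Cauchy's formula, its elements are holomorphic on $D_\theta$. By
Lemma \ref{trans} (i), they are $O(e^{\epsilon/|h|})$ on closed subsectors, for
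every $\epsilon>0$.

Fix any $\theta_0\in\R$, regular or not, and any $L>0$. Let $\Omega(\theta_0)$ be the
additive monoid generated by the elements of $2\pi i(\Lambda-\Lambda)$ on the ray
$e^{i\theta_0}\R_+$. Choose $\varphi$ with $|\varphi-\theta_0|<\pi/4$ such that no
line of direction $e^{i\varphi}$ contains two points of $\Lambda$. Then
$\cos\varphi\ne0$. In this subsection $h\to0$ along the ray $\arg h=\varphi$, so
Lemma \ref{local} applies.

\begin{proposition}\label{stokes}
There is $\delta\in\,]0,\pi/4[$ with the following property. Let $\theta$ and
$\theta'$ be regular and within $\delta$ of $\theta_0$. For $f\in\cA_{\theta'}$ and
$L'<L$, there is a finite sum such that
\begin{equation}\label{exp}
f=\sum_{\omega\in\Omega(\theta_0)}e^{-\omega/h}f_\omega+O(e^{-L'/|h|}),
\qquad f_\omega\in\cA_\theta .
\end{equation}
\end{proposition}

We first fix some terminology. The \emph{height} of $x$ is
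$y=2\pi\Im(xe^{-i\varphi})$, so that $|w|=e^{-y/|h|}$. The heights $y_a$ of the
points of $\Lambda$ are distinct and form a discrete set. Orient the level lines
from $U_0$ to $U_\infty$. The order in which they cross the lines
$a+ie^{i\theta}\R$ is called the \emph{$\theta$-order} of $\Lambda$.

Only finitely many differences $a-b$ satisfy $|y_a-y_b|<L$. We can therefore choose
$\delta$ so that any pair ordered differently by $\theta$ and $\theta'$ satisfies
\begin{equation}\label{pair}
a-b\in ie^{i\theta_0}\R\qquad\text{or}\qquad|y_a-y_b|\ge L .
\end{equation}
Let $\cE$ be the ring of functions of $h$ which admit a representation \eqref{exp}
for every $L'<L$. If \eqref{pair} holds and $y_a<y_b$, then $w_b/w_a\in\cE$.

A \emph{factor at $a$} is a rational matrix $R(w)$, depending on $h$, with two
properties:
\begin{itemize}
\item for each $d>0$, the matrices $R^{\pm1}$ are holomorphic and bounded on
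$|y-y_a|\ge d$, uniformly for small $h$;
\item their Taylor coefficients, in $w/w_a$ at $0$ and in $w_a/w$ at $\infty$, have
entries in $\cE$.
\end{itemize}
The transition matrices of direction $\theta$ and their inverses are factors.

\begin{lemma}\label{swap}
Let $a\ne b$ satisfy \eqref{pair}, and let $R_a$, $R_b$ be factors at $a$, $b$. Then
$R_aR_b=R_b^*R_a^*$ for some factors $R_a^*$, $R_b^*$ at $a$, $b$.
\end{lemma}

\begin{proof}
Taking inverses if necessary, assume $y_a<y_b$, and put $\sigma=w_b/w_a\in\cE$.
Consider the circle of height $(y_a+y_b)/2$. The matrix $R_a$ is regular inside it
and $R_b$ outside. In the Wiener algebra of this circle,
\[
R_aR_b=R_a(0)R_b(\infty)(I+V)
\]
with $V$ exponentially small. Let $\pi_+$ be the projection on nonnegative powers
of $w$. Solve $\psi=I-\pi_+(V\psi)$ by a Neumann series, and put
\[
R_a^*=\psi^{-1},\qquad R_b^*=R_a(0)R_b(\infty)(I+V)\psi .
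\]
Then $(R_a^*)^{\pm1}$ is holomorphic and bounded inside the circle, and
$(R_b^*)^{\pm1}$ outside. The identity $R_aR_b=R_b^*R_a^*$ extends each of them to
the other side as a rational matrix, with the required bounds.

Truncate the Taylor series of $R_a$ and $R_b$, and the Neumann series. This
approximates $(R_a^*)^{\pm1}$ and $(R_b^*)^{\pm1}$, to any prescribed exponential
precision, by polynomials in $w/w_a$ and $w_b/w$ with coefficients in $\cE$. The
product of these two variables is $\sigma$. So the coefficients of $(R_a^*)^{\pm1}$
at $0$, and those of $(R_b^*)^{\pm1}$ at $\infty$, lie in $\cE$. The remaining
coefficients are polynomials in those already known and in $\sigma$. This follows
from $R_aR_b=R_b^*R_a^*$, since $w_b/w=\sigma w_a/w$ and $w/w_a=\sigma w/w_b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stokes}]
Write $\approx$ for equality up to $O(e^{-L/|h|})$. Schwarz's lemma gives two facts.
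\begin{enumerate}
\item[(a)] At heights with $|y-y_a|\ge L+1$, a factor at $a$ is $\approx$ to a
constant matrix in $GL_n(\cE)$.
\item[(b)] Let $S$ be a strip of either direction whose midline lies in $U_0$ at all
heights in $[y-L,y+L]$. Then $Y_S^{-1}X_h^{(0)}\approx I$ at height $y$. Indeed, the
part of the midline in $U_0$ corresponds to a disc of the $w$-sphere. The function
is holomorphic on this disc, bounded on its boundary, and equal to $I$ at its
centre. Likewise, with $U_\infty$ in place of $U_0$, we get
$(X_h^{(\infty)})^{-1}Y_S\approx C_S$.
\end{enumerate}

\emph{Step 1: reordering.} Let $S'_1$, $S'_2$ be consecutive $\theta'$-strips, in
this order, separated by the line of $a\in\Lambda$. Choose a height $y_0$ such that
both midlines lie in $U_0$ at all heights within $L+1$ of $y_0$. Choose $y_\infty$
in the same way for $U_\infty$. Let
\[
y_*=\max(|y_0|,|y_\infty|,|y_a|)+L+1 .
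\]
Choose $\theta$-strips $S^-$ and $S^+$ such that, for $|y|\le y_*$, the midline of
$S^-$ lies in $U_0$ and before $S'_1$, and that of $S^+$ lies in $U_\infty$ and after
$S'_2$.

The matrix $Y_{S^+}^{-1}Y_{S^-}$ is a finite product of factors, arranged from right
to left in the $\theta$-order. Every point of $\Lambda$ with $|y|\le y_*$ occurs.
The $\theta'$-order is reached by exchanging adjacent pairs on which the two orders
differ, and Lemma \ref{swap} allows these exchanges. For $l=1,2$ we obtain
\[
Y_{S^+}^{-1}Y_{S^-}=\Psi_l^+\Psi_l^-,
\]
where $\Psi_l^-$ collects the factors at points before $S'_l$, and $\Psi_l^+$ the
others. Also $\Psi_2^-=R_a^*\Psi_1^-$, with $R_a^*$ a factor at $a$.

\emph{Step 2: comparison.} Consider
\[
Q_l=Y_{S'_l}^{-1}Y_{S^-}(\Psi_l^-)^{-1}=Y_{S'_l}^{-1}Y_{S^+}\Psi_l^+
\qquad(|y|\le y_*).
\]
By \eqref{euler}, the first expression and its inverse are holomorphic and bounded
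away from the heights of the points before $S'_l$. The second has this property
away from the heights of the points after $S'_l$. These two sets of heights are
disjoint. Hence $Q_l^{\pm1}$ is holomorphic and bounded on the whole annulus
$|y|\le y_*$. If $\bar Q_l$ is the constant term of the Laurent series of $Q_l$, then
$Q_l^{\pm1}\approx\bar Q_l^{\pm1}$ for $|y|\le y_*-L$.

\emph{Step 3: the constants.} At height $y_0$, fact (b) gives
$\bar Q_l^{-1}\approx\Psi_l^-$. No point of $\Lambda$ before $S'_l$ has height within
$L+1$ of $y_0$, since it would lie in $U_0$. So (a) gives $\bar Q_l\in GL_n(\cE)$. At
height $y_\infty$ we get $\bar Q_l\approx C_{S'_l}^{-1}C_{S^+}\Psi_l^+$, and the same
argument gives $C_{S'_l}\in GL_n(\cE)$. Finally, at the heights $y_a\pm d$ with
$0<d<1$,
\[
Y_{S'_2}^{-1}Y_{S'_1}=Q_2R_a^*Q_1^{-1}\approx\bar Q_2R_a^*\bar Q_1^{-1},
\]
and likewise for the inverses. By Cauchy's formula, the $m$-th Taylor coefficients
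of the two outer terms differ by $O(e^{-(L-md)/|h|})$. As $d$ is arbitrary, all the
generators of $\cA_{\theta'}$ lie in $\cE$.
\end{proof}

\subsection{Continuation in the Borel plane}

For $f\in\cA_\theta$ and $1/t_0\in D_\theta$, define the \emph{major}
\[
\check f(\xi)=\int_{t_0}^{\infty}e^{\xi t}f(1/t)\,dt .
\]
Rotating the ray of integration in the half-plane $\Re(te^{i\theta})>\kappa$ shows
that $\check f$ is holomorphic outside the \emph{cut} $e^{i\theta}\R_+$. A change of
$t_0$ adds an entire function.

Apply Proposition \ref{stokes} with $L+1$ in place of $L$, and with $\theta$,
$\theta'$ exchanged. Integrating along $\arg t=-\varphi$ gives, for $f\in\cA_\theta$,
\begin{equation}\label{major}
\check f(\xi)=\check f_0(\xi)+
\sum_{\omega\in\Omega(\theta_0),\ 0<|\omega|<L}\check f_\omega(\xi-\omega)+g(\xi),
\qquad f_\omega\in\cA_{\theta'},
\end{equation}
with $g$ holomorphic on the disc $|\xi|<L$. The terms with $|\omega|\ge L$ have been
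included in $g$. The identity first holds on the half-disc
$\Re(\xi e^{-i\varphi})<0$. By continuation, it holds on the disc minus the sector
$|\arg\xi-\theta_0|\le\delta$. We may decrease $\delta$ at will.

\begin{lemma}\label{cont}
Let $f\in\cA_\theta$. Let $\gamma$ be a path of length $|\gamma|$ which starts at a
point $\xi_0$ outside the cut and avoids $\Omega_L$. If
$\Re(\xi_0e^{-i\theta})+|\gamma|<L$, then $\check f$ continues analytically along
$\gamma$.
\end{lemma}

\begin{proof}
If $L\le0$, the path does not meet the cut. Let $L>0$, and let $\omega_*$ be the
least modulus of a nonzero element of $2\pi i(\Lambda-\Lambda)$. By induction, assume
the lemma for all regular directions and all bounds at most $L-\omega_*$.

We may suppose that $\gamma$ meets the cut. On the cut we have
$\Re(\xi e^{-i\theta})=|\xi|$. Restarting $\gamma$ just before its first meeting
with the cut, we may thus assume $|\xi_0|+|\gamma|\le L-\epsilon$ with $\epsilon>0$.
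At every later point $\xi$, the remaining path $\gamma_\xi$ then satisfies
$|\xi|+|\gamma_\xi|\le L-\epsilon$.

Cover the circle of directions by finitely many intervals
$]\theta_0-\delta,\theta_0+\delta[$ on which \eqref{major} holds. Take them so small
that $L(1-\cos\delta)<\epsilon$, and that $2\delta$ is less than the angle between
$\xi_0$ and the cut. We now advance along $\gamma$, turning the cut away whenever the
moving point approaches it. Since $\gamma$ avoids $0$, finitely many elementary
turns suffice. Each goes from one regular direction to another within one of the
intervals, and is made while the moving point is outside the corresponding closed
sector.

At such a turn, apply \eqref{major}. We carry on the process with $\check f_0$. The
function $g$ is holomorphic along the rest of the path. For each other term,
\[
\Re\bigl((\xi-\omega)e^{-i\theta'}\bigr)+|\gamma_\xi|
\le L-\epsilon-|\omega|\cos\delta<L-|\omega| .
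\]
Moreover $\omega+\Omega_{L-|\omega|}\subset\Omega_L$, because $\omega$ is a sum of
generators lying on one ray. So the induction hypothesis continues
$\check f_\omega$ along $\gamma_\xi-\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cth} (iii)]
By 3.1, each entry of $\hat C_j$ or $\hat P$ has a Borel sum $f$ in some
$\cA_\theta$. Fubini's theorem gives
\[
\check f(\xi)=-c_0\frac{e^{\xi t_0}}{\xi}
+\int_0^{e^{i\theta}\infty}\frac{e^{(\xi-\zeta)t_0}}{\zeta-\xi}f^\flat(\zeta)\,d\zeta .
\]
Hence $2\pi if^\flat$ is the difference of the continuations of $\check f$ from the two
sides of the cut. Given a path as in (iii), modify it near $0$ so that it starts
close to $0$ on one side of the cut, or on the other. Lemma \ref{cont} applies to
both continuations.
\end{proof}

\section{Three examples}

The first two examples prove the necessity in Theorem \ref{A}. It suffices to
define a counterexample along a subsequence, and to put $B_h=\tilde B$ elsewhere.

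\subsection{A zero between the singular spirals}

Take $\Sigma=\{1\}$. Let $x_h$ be the point of $i\pi+h\R$ nearest to $0$. Then
$|x_h|=\pi/\nu$ and $s(x_h)=\pi$. For $k\ge1$, put $\zeta_h=e^{x_h}-1$ and
\[
A_h(z)=1-\Bigl(\frac{\zeta_h}{z-1}\Bigr)^k .
\]
In rank one the canonical solutions exist for every $|q|>1$. Up to a power of $z$,
\[
P_h=\prod_{m\ge0}\frac{A_h(q^mz)}{A_h(\infty)}\prod_{m<0}\frac{A_h(q^mz)}{A_h(0)} .
\]
No factor has a pole on $i\pi+h\R$, so $P_h(x_h)=0$. This prevents confluence. It
remains to see when the $A_h$ form a family.

If $(|q|-1)/|q-1|^{1+1/k}$ does not tend to infinity, then $\zeta_h^k/h$ converges
along a subsequence. We get a family of order $k$ for $k\ge2$, which proves the
necessity in (ii). For $k=1$ we get a family with a simple pole. It is a
counterexample whenever $\Re(1/h)$ does not tend to infinity.

If $\nu\to\infty$ along a subsequence, let $k$ depend on $h$, with
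$k\ge2\log(1/|h|)$. Then $|B_h|\le|h|$ for $|z-1|\ge e|\zeta_h|$, and $\zeta_h\to0$.
This is a family with $\tilde B=0$, which proves the necessity in (iii).

\subsection{The exponent $3/2$ for simple poles}

To complete (i), we may now assume
\[
\Re(1/h)\to\infty,\qquad \Re h\le K_0|h|^{3/2},\qquad \Im h\ge0 .
\]
Then $\Re(1/h)\le K_0^2\nu$, so $\nu\to\infty$. Take $\Sigma=\{1,e^{2\pi}\}$ and a
regular $\theta\in\,]0,\pi/2[$. Number $\Lambda$ so that the $a_j$ with $j$ odd lie
over $1$. Prescribe the monodromy by
\[
\tilde M_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\tilde M_2=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
\tilde M_1\tilde N_0=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\qquad
\log\lambda>3\pi^2K_0^2 .
\]
Plemelj's theorem \cite{AB} states that a representation of the fundamental group
of a punctured sphere with one diagonalizable local monodromy is, up to
conjugation, the monodromy of a Fuchsian system with no other singular point. Here
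$\tilde N_0$ is diagonalizable. We take Euler's scheme of the resulting system.
The conjugation will not matter, since we compute a trace.

\begin{proposition}
There are points $x\in i[0,2\pi]$, depending on $h$, such that $s(x)\ge\pi/4$ and
$\bigl|\tr\bigl(P_h(x+h/2)^{-1}P_h(x)\bigr)\bigr|\to\infty$.
\end{proposition}

The loop $\gamma_{x+h/2,x}$ is trivial, so confluence would force this trace to
tend to $2$. No change of bases depending on $h$ can repair the failure.

\begin{proof}
Choose $x$ so that $t_1$ and $t_2$ are at distance at least $\pi/4$ from $\pi\Z$.
This is possible because two open arcs of length $\pi/2$ do not cover $\R/\pi\Z$.
For $l=1,2$, let $j_l=2m_l+l$ minimize $|t_j|$ among the indices of its parity. Then
$\pi/4\le|t_{j_l}|\le3\pi/4$. By \eqref{tj}, $m:=m_2-m_1\sim\nu$.

Let $u_j$ be the one of $w/w_j$ and $w_j/w$ which has modulus less than $1$. By
\eqref{simple},
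\[
\varepsilon_j=\frac{u_j}{1-u_j}\bigl(I-M_l^{\pm1}\bigr)\quad(j\equiv l \bmod 2),
\qquad|u_j|=e^{-2\pi|t_j|\Re(1/h)} .
\]
Split the product \eqref{rel} at $(j_1+j_2)/2$. In the half containing $j_l$, we
have $|t_j|\ge|t_{j_l}|+c|j-j_l|$. By \eqref{step}, we also have
$\|(\Gamma_j\Gamma_{j_l}^{-1})^{\pm1}\|\le K^{|j-j_l|}$. Since $\Re(1/h)\to\infty$,
this half of the product equals
\[
\Gamma_{j_l}^{-1}\bigl(I+u_{j_l}(V_l+o(1))\bigr)\Gamma_{j_l},
\qquad V_1=\pm E_{12},\quad V_2=\pm E_{21},
\]
where $E_{12}$ and $E_{21}$ are elementary matrices. Replacing $x$ by $x+h/2$
changes the sign of each $u_j$, and leaves $\Pi_h$ and the $\Gamma_j$ unchanged.

For $j_1<j<j_2$, we have $e_j=1$ when $j$ is odd and $e_j=0$ when $j$ is even. So
\eqref{step} gives $\Gamma_{j_2}\Gamma_{j_1}^{-1}=N^mM_1^{e_{j_1}}$, with
$N=M_1N_0$. Since $\tilde M_1$ commutes with $V_1$, the trace equals
\[
2+o(1)+4u_{j_1}u_{j_2}\tr\bigl((V_2+o(1))N^m(V_1+o(1))N^{-m}\bigr).
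\]
Diagonalize $N$ by a matrix tending to $I$. The last trace then has modulus
$(\lambda+o(1))^m$. Finally,
\[
|u_{j_1}u_{j_2}|\ge e^{-3\pi^2\Re(1/h)}\ge e^{-3\pi^2K_0^2\nu},
\]
and the choice of $\lambda$ gives the result.
\end{proof}

This completes the proof of Theorem \ref{A}.

\subsection{A divergent expansion}

Let $h>0$, let $x$ be real, and put
\[
g(x)=\frac{e^{x+1}}{1+e^{x+1}}-\frac{e^x}{1+e^x},\qquad f(x)=g(x-\sqrt2),\qquad
A_h=\begin{pmatrix}1&hf&0\\0&1&hg\\0&0&1\end{pmatrix}.
\]
The poles in $z$ are simple and negative, and $A_h(0)=A_h(\infty)=I$. The
hypotheses of \cite[4.2]{S} hold, and the two normalizations of $P_h$ agree. We
have
\[
(P_h)_{13}(x)=h^2\sum_{m>m'}f(x+mh)g(x+m'h).
\]
The mean of this function over a period is $h\sum_{m\ge1}\phi(mh)$, where
$\phi(t)=\int_\R f(x+t)g(x)\,dx$. Now
\[
\tau(t):=\int_\R\frac{e^{x+t}}{(1+e^{x+t})(1+e^x)}\,dx=\frac{t}{1-e^{-t}},
\]
and taking second differences gives
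$\phi(t+\sqrt2)=\tau(t+1)-2\tau(t)+\tau(t-1)$.

By Proposition \ref{est}, $(P_h)_{13}$ is exponentially close to its mean. The
Euler--Maclaurin formula, with Bernoulli numbers $\mathrm B_{2l}$, therefore gives
\[
\hat P_{13}=\int_0^\infty\phi(t)\,dt-\frac{\phi(0)}2h
-\sum_{l\ge1}\frac{\mathrm B_{2l}}{(2l)!}\phi^{(2l-1)}(0)h^{2l}.
\]
Since $\phi(0)>0$, the distance from $P_h$ to its limit is exactly of order $h$.

As $\mathrm B_{2l}/(2l)!=-2\sum_{m\ge1}(2\pi im)^{-2l}$, the Borel transform of
$\hat P_{13}$ is
\[
-\frac{\phi(0)}2+\sum_{m\ge1}\frac1{2\pi im}
\Bigl(\phi\Bigl(\frac{\xi}{2\pi im}\Bigr)-\phi\Bigl(-\frac{\xi}{2\pi im}\Bigr)\Bigr).
\]
It has poles at the points
\[
2\pi im\,(\sqrt2+j+2\pi il),\qquad m,l\in\Z\setminus\{0\},\quad j\in\{-1,0,1\}.
\]
These points are distinct because $\sqrt2$ is irrational, so no cancellation
occurs. Thus $\hat P$ diverges. Its Borel singularities occupy infinitely many of
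the non-regular directions, which accumulate on the real axis.

\end{document}
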